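\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\title[The pluriclosed flow on nilmanifolds]{A short proof of long-time
existence for the invariant pluriclosed flow on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enrietti, Fino and Vezzoni's theorem states that the pluriclosed flow starting at
an invariant SKT metric on a nilmanifold exists for all positive time. We prove
this directly from the definitions. By the Cauchy--Schwarz inequality, the proper
function $2\sqrt{\tr_{\omega_0}\omega}-\log(\omega^n/\omega_0^n)$ grows at most
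linearly along the flow. The proof needs no bracket flow, no generalized Ricci
flow and no structure theory of SKT Lie algebras, and it works for every
invariant Hermitian metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\Gamma\backslash G$ be a nilmanifold, that is, a compact quotient of a
simply connected nilpotent Lie group by a discrete subgroup. A tensor on $M$ is
\emph{invariant} if it lifts to a left-invariant tensor on $G$. Let $J$ be an
invariant complex structure, of complex dimension $n$. A Hermitian metric
$\omega$ is \emph{SKT}, or \emph{pluriclosed}, if $\partial\bar\partial\omega=0$.
The \emph{pluriclosed flow} of Streets and Tian \cite{ST} is
\begin{equation}\label{flow}
\dot\omega=-\rho^B(\omega)^{1,1},\qquad \omega(0)=\omega_0,
\end{equation}
where $\rho^B$ is the Ricci form of the Bismut connection.

\begin{theorem}\label{main}
For every invariant Hermitian metric $\omega_0$ on $(M,J)$ there is an
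$\epsilon>0$ such that \eqref{flow} has a unique solution $\omega(t)$,
$t\in(-\epsilon,\infty)$, consisting of invariant Hermitian metrics. If
$\omega_0$ is SKT, then so is every $\omega(t)$.
\end{theorem}

The SKT case is the main theorem of Enrietti, Fino and Vezzoni
\cite[Theorem~1.1]{EFV}. (On a compact complex manifold, the forward solution of
\eqref{flow} with SKT initial datum is unique \cite{ST}. So the invariant
solution is \emph{the} solution. We need this fact only to justify that wording.)

\subsection*{Previous proofs}
We know of three routes to the SKT case.

\smallskip
\emph{(a) Structure theory and the bracket flow.}
The proof in \cite{EFV} starts from the theorem that a nilpotent SKT Lie algebra
is at most $2$-step and has $J$-invariant centre. It converts \eqref{flow} into a
flow of Lie brackets, following Lauret, and shows that the norm of the bracket
decreases by comparing the Bismut and Riemannian Ricci tensors. Pujia and Vezzoni
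\cite{PV} simplified the last step by showing that $(\rho^B)^{1,1}\le0$ on
$2$-step SKT nilmanifolds. Arroyo and Lafuente \cite{AL} determined the
asymptotic behaviour. To cover all nilmanifolds, these arguments need the $2$-step
theorem. Its original proof in \cite{EFV12} had a gap (see \cite[\S3.1]{AL}), and
it was proved by Arroyo and Nicolini \cite{AN}.

\smallskip
\emph{(b) Generalized Ricci flow.}
Fusi, Lafuente and Stanfield \cite{FLS} proved long-time existence for invariant
SKT metrics on all solvmanifolds. They use the gauge equivalence of \eqref{flow}
with the generalized Ricci flow, a flow of Dorfman brackets, and a blow-up
criterion for the generalized scalar curvature.

\smallskip
\emph{(c) The full parabolic system.}
Fusi, Stanfield and Vezzoni \cite{FSV} proved long-time existence on nilmanifolds
even for non-invariant SKT initial data, as a consequence of a general theorem on
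holomorphic submersions.

\smallskip
The results in (b) and (c) go beyond \cite[Theorem~1.1]{EFV}, and we do not
reprove them in their full generality.

\subsection*{What is new}
Our proof rests on the single inequality
\begin{equation}\label{key}
\frac{d}{dt}\Big(2\sqrt{\tr_{\omega_0}\omega}-\log\frac{\omega^n}{\omega_0^n}\Big)
\le \frac14\,\big|d^*_{\omega_0}\omega_0\big|^2_{\omega_0}.
\end{equation}
It replaces all the tools listed above. Nilpotency is used only to see that one
trace vanishes, and the SKT condition plays no role in the existence proof. Thus
Theorem~\ref{main} also covers non-SKT metrics, on nilmanifolds of any step. For
such metrics $\rho^B$ need not be semidefinite, even in the $2$-step case
\cite[Example~1.4]{PV}.

Two ingredients are known. The formula $\rho^B=-dd^*\omega$ in Step~1 below
combines the classical identity $\rho^B=\rho^C-dd^*\omega$, where $\rho^C$ is the
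Chern--Ricci form (see \cite{AI}), with the existence of an invariant holomorphic
volume form on $M$ (see \cite{BDV}). We prove it directly so that nothing is
quoted, and a reader who knows it may go straight to Step~2. The evolution of the
volume is also known; see \cite{ST} and \cite[Lemma~6.1]{S}.

The arguments closest to ours are those of Fino and Vezzoni \cite{FV26} and Kwong
\cite{K}. They combine the monotonicity of the volume with a \emph{balanced}
background metric, with respect to which the trace of $\omega(t)$ is constant.
That does not apply here, because an SKT nilmanifold other than a torus has no
balanced metric \cite{FV16,AN}. The observation that, to our knowledge, is new is
that no special background is needed: the trace may grow, but its growth is
controlled by the growth of the volume.

\section{Conventions}

We identify the Lie algebra $\g$ of $G$ with the invariant vector fields. For an
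invariant Hermitian metric $g$ put $\omega=g(J\cdot,\cdot)$, and let $D$ be the
Levi-Civita connection. The Bismut connection is the connection
$\nabla=D+\frac12T$ for which $\nabla J=0$ and $g(T(\cdot,\cdot),\cdot)$ is a
$3$-form. Its Ricci form is
\[
\rho^B(X,Y)=\tfrac12\tr\big(J\circ([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})\big).
\]
In \cite{EFV} both $\omega$ and $\rho^B$ have the opposite sign, which gives the
same flow of metrics.

Let $\la\cdot,\cdot\ra$ and $|\cdot|$ be the pointwise inner product and norm that
$g$ induces on forms. For a $2$-form $\sigma$ and an orthonormal basis
$e_1,\dots,e_{2n}$ of $\g$,
\[
\la\sigma,\omega\ra=\tfrac12\sum_k\sigma(e_k,Je_k)
=\la\sigma^{1,1},\omega\ra=\tr_\omega\sigma^{1,1}.
\]
Invariant functions are constant and $M$ is compact. So integration by parts gives
the pointwise identities
\begin{equation}\label{parts}
\dv X=0,\qquad \la d\beta,\omega\ra=\la\beta,d^*\omega\ra
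\end{equation}
for all invariant vector fields $X$ and invariant $1$-forms $\beta$.

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: every invariant Hermitian metric has $\rho^B=-dd^*\omega$}
For $X\in\g$, the endomorphism $\nabla_X$ of $\g$ commutes with $J$. Hence
$\tr(J[\nabla_X,\nabla_Y])=0$, and so $\rho^B=d\eta$ for the invariant $1$-form
$\eta(X)=\frac12\tr(J\nabla_X)$. Since $T$ is skew,
$\nabla_XY+\nabla_YX=D_XY+D_YX$, and therefore
\[
J\nabla_XY=J[X,Y]-\nabla_Y(JX)+2JD_YX .
\]
We take the trace in $Y$ of each term on the right.

The first term has trace zero. Indeed, let $Z\in\g^{1,0}$. As $J$ is integrable,
$\ad_Z$ preserves $\g^{1,0}$. On both $\g^{1,0}$ and $\g_{\mathbb C}/\g^{1,0}$ the
map $J$ is a scalar and $\ad_Z$ is nilpotent, so $\tr(J\ad_Z)=0$. Taking real
parts gives $\tr(J\ad_X)=0$ for all $X\in\g$.

The second term has trace $-\dv(JX)=0$, because $g(T(e_k,JX),e_k)=0$.

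The third term has trace
\[
-2\sum_k g(D_{e_k}X,Je_k)=-\sum_k dX^\flat(e_k,Je_k)
=-2\la dX^\flat,\omega\ra=-2\,(d^*\omega)(X),
\]
by \eqref{parts}, where $X^\flat=g(X,\cdot)$. Thus $\eta=-d^*\omega$.

\subsection*{Step 2: the estimate}
By Step 1, on the open cone $\mathcal P$ of invariant positive $(1,1)$-forms, the
flow \eqref{flow} is the smooth ordinary differential equation
\[
\dot\omega=(d\alpha)^{1,1},\qquad \alpha:=d^*_\omega\omega .
\]
Let $\omega(t)$, $t_-<t<t_+$, be its unique maximal solution, where $t_-<0<t_+$.
The form $(d\alpha)^{1,1}=\partial\alpha^{0,1}+\bar\partial\alpha^{1,0}$ is
$\partial\bar\partial$-closed, so the SKT condition is preserved. It remains to
show that $t_+=\infty$.

A subscript $0$ will refer to the metric $\omega_0$. Let
$\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of $\omega$ with respect to
$\omega_0$, and put
\[
\tau=\sum_j\lambda_j=\la\omega,\omega_0\ra_0,\qquad
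F=\sum_j\log\lambda_j=\log\frac{\omega^n}{\omega_0^n},\qquad
c=|\alpha_0|_0 .
\]
Since $g\le\tau g_0$ on vectors, we have $|\alpha|_0\le\sqrt\tau\,|\alpha|$. Also
$\dot F=\tr_\omega\dot\omega$. Now apply \eqref{parts}, first for $\omega$ and
then for $\omega_0$:
\begin{align}
\dot F&=\la d\alpha,\omega\ra=|\alpha|^2,\label{F}\\
\dot\tau&=\la d\alpha,\omega_0\ra_0=\la\alpha,\alpha_0\ra_0
\le c\sqrt\tau\,|\alpha|.\label{tau}
\end{align}
So $\Phi=2\sqrt\tau-F$ satisfies
\[
\dot\Phi\le c|\alpha|-|\alpha|^2\le c^2/4,
\]
which is \eqref{key}.

\subsection*{Step 3: conclusion}
We have $\Phi\ge\sum_j\big(\frac2n\sqrt{\lambda_j}-\log\lambda_j\big)$. Each
summand is bounded below and tends to $+\infty$ as $\lambda_j\to0$ or
$\lambda_j\to\infty$. Hence the sublevel sets of $\Phi$ are compact subsets of
$\mathcal P$. If $t_+$ were finite, then $\omega(t)$ would stay in the compact set
$\{\Phi\le 2\sqrt n+c^2t_+/4\}$ for $0\le t<t_+$, and the solution would extend
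beyond $t_+$. Therefore $t_+=\infty$. \qed

\section{Two by-products}

This section is not needed for Theorem~\ref{main}. First, \eqref{F} and
\eqref{tau} give explicit bounds.

\begin{proposition}
For $t\ge0$, the solution in Theorem~\ref{main} satisfies
\[
\tau^{1-n}\omega_0\le\omega(t)\le\tau\,\omega_0,\qquad
\tau\le 2n+nc^2t\,\log\big(2n+\tfrac12nc^2t\big).
\]
\end{proposition}

\begin{proof}
By \eqref{F}, $\prod_j\lambda_j\ge1$. Together with $\lambda_j\le\tau$, this gives
the first claim and $\tau\ge1$. By \eqref{tau}, Cauchy--Schwarz and \eqref{F},
\[
\sqrt\tau\le\sqrt n+\frac c2\int_0^t|\alpha|\,ds\le\sqrt n+\frac c2\sqrt{tF}.
\]
As $F\le n\log\tau$, we get $\tau\le2n+\frac12nc^2t\log\tau$. Since
$\log\tau\le\sqrt\tau$ and $\tau\ge1$, this implies
$\sqrt\tau\le2n+\frac12nc^2t$. Substituting this bound into $\log\tau$ in the
previous inequality gives the second claim.
\end{proof}

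Second, nilpotency can be replaced by a sign condition. The next statement removes
the balanced hypothesis from the long-time existence part of
\cite[Theorem~1.3]{FV26}. Here we quote the identity $\rho^B=\rho^C-dd^*\omega$,
which holds on every Hermitian manifold \cite{AI}.

\begin{proposition}
Let $M=\Gamma\backslash G$ be a compact quotient of any connected Lie group by a
discrete subgroup, with an invariant complex structure. If $\omega_0$ is an
invariant Hermitian metric with $\rho^C(\omega_0)\le0$, then the conclusion of
Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
Put $\kappa=-\rho^C(\omega_0)$, a closed nonnegative $(1,1)$-form. For invariant
$\omega$ the ratio $\omega^n/\omega_0^n$ is constant on $M$, so
$\rho^C(\omega)=-\kappa$. The flow is therefore
$\dot\omega=(d\alpha)^{1,1}+\kappa$, and it preserves the SKT condition. With
$b=\la\kappa,\omega_0\ra_0\ge0$, formulas \eqref{F} and \eqref{tau} become
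\[
\dot F\ge|\alpha|^2,\qquad \dot\tau\le c\sqrt\tau\,|\alpha|+b .
\]
For $t\ge0$ we get $F\ge0$, hence $\tau\ge1$, hence $\dot\Phi\le c^2/4+b$. Now
argue as in Step~3.
\end{proof}

\end{document}
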